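\documentclass[11pt]{amsart}
\usepackage{tikz}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}
\title[A short proof of Tsukamoto's criterion]
{A Short Proof of Tsukamoto's Non-splittability Criterion
for Almost Alternating Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Almost alternating links go back to C.~Adams et al.\ (\cite{a}), who asked
how to recognize from an almost alternating diagram whether the link is
splittable. M.~Hirasawa treated special almost alternating diagrams
(\cite{h}), and T.~Tsukamoto settled the general case (\cite{t1}): a
connected, prime, reduced almost alternating diagram never represents a
splittable link. The purpose of this paper is to give a short proof of his
theorem. The precise statement is in Section \ref{SecResults}.

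We know of no earlier proof other than Tsukamoto's. D.~McCoy (\cite{mc})
reproved the companion theorem on the trivial knot (\cite{t2}) using
Heegaard Floer homology and Donaldson's theorem. H.~Riley and S.~Taylor
(\cite{rt}) prove non-splittability for a class of diagrams which includes
almost alternating ones under additional conditions near the dealternator.

Like Tsukamoto, we begin with W.~Menasco's standard position for a splitting
sphere (\cite{m}). Section \ref{SecStd} contains this common part, with
proofs. From there the proof in \cite{t1} takes a minimal counterexample,
excludes five further configurations, and carries out a discharging argument
with many cases. In Section \ref{SecProof} we replace all of this by one
count. If the sphere has $n$ saddles at the dealternator, then it has $4n-2$
saddles altogether. We show that the numbers of saddles form a flow on each
checkerboard graph. This flow contains $n$ cycles through the dealternator,
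so one of them has length at most three. Two such cycles, one of each color,
exhibit the diagram as non-reduced.

\section{The main theorem and its applications}\label{SecResults}

The model for the criterion is the following result, which we shall not need.

\begin{Thm}[\cite{m}]
No connected alternating diagram represents a splittable link.
\end{Thm}

We regard a link diagram $D$ on $S^2$ as a $4$-valent graph, and call its
edges \emph{segments} and its faces \emph{regions}. The regions are colored
black and white in checkerboard fashion, so that each crossing has two
opposite black corners and two opposite white corners. The diagram is
\emph{prime} if it is connected, has a crossing, and no simple closed curve
meets it transversely in exactly two points lying on different segments. It
is \emph{almost alternating} if it becomes alternating when some crossing
$d$, called a \emph{dealternator}, is changed. We fix one dealternator $d$.
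It does not matter whether there are others.

An almost alternating diagram is \emph{reduced} if it has neither of the
following forms (Figure \ref{FigNonRed}).

\begin{itemize}
\item[(I)] Some region is a bigon having $d$ as one of its two vertices.
\item[(II)] There are distinct crossings $d,a,b,c$, distinct black regions
$X,X',X''$ and distinct white regions $Y,Y',Y''$ such that a segment between
$X$ and $Y$ joins $d$ to $a$, and the following pairs are opposite:
\[
\begin{array}{lll}
X,X' \text{ at } d,\quad & X,X'' \text{ at } a,\quad & X',X'' \text{ at } b,\\
Y,Y' \text{ at } d,      & Y,Y'' \text{ at } a,      & Y',Y'' \text{ at } c.
\end{array}
\]
\end{itemize}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.95]
\draw[thick] (-1.2,.6) .. controls (-.4,-.7) and (.4,-.7) .. (1.2,.6);
\draw[thick] (-1.2,-.6) .. controls (-.4,.7) and (.4,.7) .. (1.2,-.6);
\fill (-.744,0) circle (2.3pt);
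\node at (-.744,.42) {$d$};
\node at (0,-1.7) {I};
\begin{scope}[xshift=6.2cm]
\draw[thick] (-3.3,-.5) -- (-2.3,.5) -- (2.3,.5) -- (3.3,-.5);
\draw[thick] (-3.3,.5) -- (-2.3,-.5) -- (2.3,-.5) -- (3.3,.5);
\draw[thick] (0,-1.2) -- (0,1.2);
\filldraw[fill=gray!20] (-1.5,0) ellipse (.55 and .8);
\filldraw[fill=gray!20] (1.5,0) ellipse (.55 and .8);
\fill (0,.5) circle (2.3pt);
\node at (-1.5,0) {$T_1$};  \node at (1.5,0) {$T_2$};
\node at (.22,.78) {$d$};   \node at (.22,-.74) {$a$};
\node at (3.2,0) {$b$};     \node at (-3.2,0) {$c$};
\node at (-.48,0) {$X$};    \node at (.48,0) {$Y$};
\node at (2.6,.9) {$X'$};   \node at (2.6,-.9) {$X''$};
\node at (-2.6,.9) {$Y'$};  \node at (-2.6,-.9) {$Y''$};
\node at (0,-1.7) {II};
\end{scope}
\end{tikzpicture}
\caption{The two excluded forms, drawn as projections. The $2$-string
tangles $T_1$ and $T_2$ may be trivial.}
\label{FigNonRed}
\end{figure}

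These are diagrams I and II of \cite{t1}, called a trivial clasp and a
flyped tongue in \cite{t2}. Those papers define them by pictures. Our
wording and figure are reconstructed from their text, in particular from the
test for diagram II in the proof of \cite[Lemma 4.1]{t1}. The theorem to be
proved is the following.

\begin{Thm}[Tsukamoto \cite{t1}]\label{ThmMain}
Every link represented by a connected, prime, reduced almost alternating
diagram is non-splittable.
\end{Thm}

Tsukamoto applies it to decide splittability by moves which never add
crossings, and to show that a connected almost alternating diagram with at
least three components represents a non-trivial link. We refer to \cite{t1}
for these deductions.

The \emph{black graph} of $D$ has a vertex in each black region and, through
each crossing $x$, an edge joining the two black corners at $x$. We denote
this edge by $x$ as well. The \emph{white graph} is defined likewise. Both
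are embedded in $S^2$, and they meet only at the crossings, where they are
transverse. A \emph{cycle} has no repeated vertices, and its \emph{length} is
its number of edges. We derive Theorem \ref{ThmMain} from the next
statement, which does not require primeness.

\begin{Thm}\label{ThmCycles}
Let $D$ be a connected almost alternating diagram of a splittable link. Then
the dealternator lies on a cycle of length at most three in the black graph,
and on a cycle of length at most three in the white graph.
\end{Thm}

Triangles through the dealternator also occur in the formulas for the
extreme coefficients of the Jones polynomial (see \cite{ls}).

\section{Standard position for a splitting sphere}\label{SecStd}

Let $D$ be a connected diagram of a splittable link $L$. A \emph{splitting
sphere} is a sphere in $S^3-L$ with components of $L$ on both sides.

Center a small ball $B_x$ at each crossing $x$, and call its boundary a
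\emph{bubble}. Place $L$ on $S^2$ outside these balls, with the overstrand at
$x$ on the upper hemisphere of the bubble and the understrand on the lower
one. The \emph{axis} of $B_x$ is the vertical diameter joining the two
strands. The part of $S^2$ outside the balls, together with all the upper
(resp.\ lower) hemispheres, is a sphere $S_+$ (resp.\ $S_-$). Let $V_+$ be
the ball above $S_+$ and $V_-$ the ball below $S_-$.

A \emph{saddle} is a saddle-shaped disk in $B_x$ which separates the two
strands and crosses the axis once. Its boundary meets each hemisphere in two
arcs parallel to the strand on that hemisphere, one on either side of it. Let
$\alpha_x$ be the semicircle on the upper hemisphere directly above the
understrand. If a surface meets $B_x$ in $s_x$ parallel saddles, then it
meets the upper hemisphere in $2s_x$ parallel arcs, and $\alpha_x$ crosses
each of them once.

The next proposition is Menasco's. We include the usual proof, which makes
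no use of alternation.

\begin{Prop}[\cite{m}]\label{PropStd}
There is a splitting sphere $F$, transverse to $S_\pm$, which meets each
$B_x$ in parallel saddles, has at least one saddle, and is such that every
circle of $F\cap S_\pm$
\begin{itemize}
\item[(i)] bounds a disk component of $F\cap V_\pm$,
\item[(ii)] meets some bubble, and
\item[(iii)] meets each bubble in at most one arc.
\end{itemize}
\end{Prop}

\begin{proof}
Take a splitting sphere transverse to the axes. By expanding a thin
neighborhood of each axis to the whole of $B_x$, we can isotope the sphere in
$S^3-L$ so that it meets $B_x$ in one saddle for each of its points on the
axis. We can then make it transverse to $S_\pm$. Among all splitting spheres
of this form, choose $F$ with the fewest saddles and, subject to that, the
fewest circles on $S_+$ and $S_-$. Since $D$ is connected, so is the union of
$L$ and the axes. Hence $F$ has a saddle. By symmetry it suffices to treat
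circles on $S_+$.

(i) Suppose that some circles violate (i), and let $C$ be innermost on $S_+$
among them. Push the innermost disk into $V_+$, past the disk components
whose boundaries it contains. We get a disk which meets $F$ only in its
boundary, a curve parallel to $C$. Surgery along it gives two spheres, at
least one of which is splitting. Both meet $S_+$, since the component of
$F\cap V_+$ containing $C$ has another boundary circle. So we have a
splitting sphere with no more saddles and fewer circles, a contradiction.

(ii) A circle missing the bubbles lies on both $S_+$ and $S_-$. By (i), $F$
is then the union of a disk in $V_+$ and a disk in $V_-$, and has no saddle.

(iii) Suppose that some circle crosses $\alpha_x$ more than once. Let $\mu$
be a minimal subarc of $\alpha_x$ whose two ends lie on the same circle $C$.
Any other circle crosses $\mu$ an even number of times, so by minimality the
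interior of $\mu$ misses $F$. Join the ends of $\mu$ by an arc $\nu$ in the
disk of $F\cap V_+$ bounded by $C$. By (i), $F$ cuts $V_+$ into balls, so
$\mu\cup\nu$ bounds a disk $E\subset V_+$ whose interior misses $F$.

If $\mu$ crosses the overstrand, then its ends lie on the same saddle, and
$E$ extends into $B_x$ to a disk which has its boundary on $F$ and meets $L$
transversely once. This is impossible, because a loop on the sphere $F$ has
linking number zero with each component of $L$. Otherwise the ends of $\mu$
lie on consecutive saddles. Then $E$ extends between them to a disk bounded
by an arc in $F$ and a subarc of the axis. Pushing $F$ across this disk
removes two of its points on the axis, contrary to the choice of $F$.
\end{proof}

From now on $D$ is almost alternating and $F$ is as in Proposition
\ref{PropStd}. Let $s_x$ be the number of saddles in $B_x$, and put $n=s_d$.
The following is \cite[Lemma 3.3]{t1}, and its proof is Menasco's innermost
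circle argument.

\begin{Lem}\label{LemPass}
Each circle of $F\cap S_\pm$ meets the bubble at $d$ in exactly one arc.
\end{Lem}

\begin{proof}
By symmetry we consider $S_+$, and by (iii) we only have to rule out circles
which miss the bubble at $d$. Such a circle bounds a disk in $S_+$ missing
that bubble. Let $C$ be an innermost circle in this disk. It bounds a disk
$\Delta\subset S_+$ which misses the bubble at $d$ and whose interior misses
$F$.

Orient $C$. Each time it passes over a bubble, it moves to a region of the
other color. Since $D$ is alternating apart from $d$, all crossings other
than $d$ look alike with respect to the coloring. So the overstrand lies on
one fixed side of $C$ at each passage from black to white, and on the other
side at each passage from white to black. By (ii), and because $C$ is closed,
passages of both kinds occur. Hence at some bubble the overstrand lies on the
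$\Delta$ side of $C$. By (iii), $C$ cuts that upper hemisphere into just two
pieces, and the piece containing the overstrand lies in $\Delta$. But the
saddle met by $C$ has a second arc beyond the overstrand. This arc lies in
the interior of $\Delta$, a contradiction.
\end{proof}

The cell decomposition of $F$ used in \cite{t1} now determines the total
number of saddles.

\begin{Lem}\label{LemCount}
$\sum_x s_x=4n-2$. In particular $n\ge1$.
\end{Lem}

\begin{proof}
Put $s=\sum_x s_x$, and shrink each saddle to a point. By (i) and (ii) we
obtain a cell decomposition of the sphere $F$ with $s$ vertices of degree
four, hence $2s$ edges, and with one face for each circle of $F\cap S_+$ and
of $F\cap S_-$. Each hemisphere at $d$ carries $2n$ arcs, so by Lemma
\ref{LemPass} there are $4n$ faces. Thus $s-2s+4n=2$.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{SecProof}

Lemma \ref{LemPass} makes the circles on $S_+$ concentric. We use this in the
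following form.

\begin{Lem}\label{LemOrient}
The circles of $F\cap S_+$ can be oriented so that, at each crossing $x$, all
$2s_x$ arcs on the upper hemisphere run in the same direction.
\end{Lem}

\begin{proof}
Let $p$ and $q$ be the ends of $\alpha_d$. By Lemma \ref{LemPass} each circle
$C$ crosses $\alpha_d$ once, and so separates $p$ from $q$. Let $U_C$ be the
disk in $S_+$ which is bounded by $C$ and contains $p$, and orient $C$ so
that $U_C$ is on its left. Any two of these disks are nested, since their
boundaries are disjoint, both contain $p$, and neither contains $q$.

Travel along $\alpha_x$. By (iii) we cross each circle at most once. If we
left some $U_C$ and entered some $U_{C'}$, then $\alpha_x$ would start in
$U_C-U_{C'}$ and end in $U_{C'}-U_C$. This is impossible for nested disks. So
all the circles meeting $\alpha_x$ cross it in the same direction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ThmCycles}]
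The argument is the same for both colors, so we consider the black graph.
Orient the circles of $F\cap S_+$ as in Lemma \ref{LemOrient}. Draw a
crossing $x$ so that the overstrand runs north--south and the arcs on the
upper hemisphere point south. Then $s_x$ arcs go from the northwest corner to
the southwest corner, and $s_x$ go from the northeast corner to the southeast
corner. One black corner is northern and the other is southern. The circles
therefore leave the northern black corner $s_x$ times and enter the southern
black corner $s_x$ times.

Replace each edge $x$ of the black graph by $s_x$ copies, all directed from
the northern black corner to the southern one. By Lemma \ref{LemCount} the
resulting directed graph $\Gamma$ has $4n-2$ edges. The circles miss $L$, so
they pass between regions only over bubbles. Hence the out-degree of a black
region in $\Gamma$ is the number of times the circles leave it, and its
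in-degree is the number of times they enter it. These numbers are equal,
since the circles are closed.

It follows, by the classical argument, that the edges of $\Gamma$ can be
partitioned into directed cycles: follow edges until a vertex repeats, delete
the cycle so found, and continue. The copies of an edge all have the same
initial vertex, so a directed cycle contains at most one of them. Thus each
of our cycles gives a cycle of the same length in the black graph, and the
$n$ copies of $d$ lie on $n$ different cycles. The lengths of these $n$
cycles add up to at most $4n-2$. So one of them has length at most three.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ThmMain}]
Let $D$ be a connected, prime, almost alternating diagram of a splittable
link. We show that $D$ has form (I) or (II). Primeness enters only through
the following claim.

\begin{Claim}\label{ClmPrime}
If a black region and a white region both have corners at $d$ and at a
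crossing $a\ne d$, then they have exactly one common segment, and it joins
$d$ to $a$.
\end{Claim}

Indeed, each black corner at a crossing is adjacent to each white corner. So
the two regions have a common segment ending at $d$ and a common segment
ending at $a$. If they had two different common segments, then a simple
closed curve running through the two regions and crossing each of these
segments once would contradict primeness. This proves the claim.

By Theorem \ref{ThmCycles} there are a black cycle $\beta$ and a white cycle
$\omega$ through $d$, each of length at most three. They are transverse
simple closed curves on $S^2$, and they meet exactly at their common
crossings. The number of these is even, positive and at most three. So
$\beta$ and $\omega$ share $d$ and exactly one other crossing $a$, and each
has length two or three. In such a cycle any two edges have a common vertex.
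Let $X$ and $Y$ be vertices common to the edges $d$ and $a$ in $\beta$ and in
$\omega$, respectively. By Claim \ref{ClmPrime}, the unique segment $e$
between $X$ and $Y$ joins $d$ to $a$.

Suppose that one of the cycles, say $\beta$, has length two, and let $X'$ be
its other vertex. By Claim \ref{ClmPrime}, the unique segment $e'$ between
$X'$ and $Y$ also joins $d$ to $a$. At both $d$ and $a$, the region $Y$ has a
corner lying between $X$ and $X'$, and hence between $e$ and $e'$. So $Y$ is
a bigon bounded by $e\cup e'$, and $D$ has form (I).

Otherwise both cycles are triangles. Write the edges of $\beta$ as $d=XX'$,
$a=XX''$, $b=X'X''$, and those of $\omega$ as $d=YY'$, $a=YY''$, $c=Y'Y''$.
We have $b\ne c$, since the cycles share only $d$ and $a$. So $D$ has form
(II).
\end{proof}

In the last case one can read off Figure \ref{FigNonRed} directly. The curves
$\beta$ and $\omega$ cut $S^2$ into four disks. The disk with neither $b$ nor
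$c$ on its boundary contains just $e$. The disk with $c$ but not $b$ on its
boundary contains a tangle with one end at $d$, one at $a$ and two at $c$.
This is $T_1$, and $T_2$ is found in the same way using $b$. The fourth disk
contains the rest of the diagram.

Finally, after Proposition \ref{PropStd} we used neither the minimality of
$F$ nor the fact that it separates components of $L$. The proof therefore
applies to any sphere in $S^3-L$ in the position described there, which is
the version of the theorem needed in \cite{t2}.

\end{document}
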